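# Fluctuation–dissipation theorems for coexisting phases of active Brownian particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations assign different effective temperatures to the two phases formed by motility-induced phase separation, provided the delay is too short for particles to change phase. We derive this result and extend it to arbitrarily long delays. Our premise is that a tagged particle, with any finite number of internal variables, performs a Markov diffusion in a static two-phase background, as it does in the hydrodynamics of weak, persistent propulsion. We prove that the displacement accumulated in each phase obeys a fluctuation–dissipation theorem at the bulk temperature of that phase, however often the particle crosses the interfaces. The whole system obeys a modified relation whose coefficients are independent of the delay and of the shape of the domains. Both statements come with error bounds. The global effective temperature follows a lever rule only transiently, then moves monotonically to a value set by the morphology. At weak propulsion the temperatures are explicit, and the dense phase is always the colder one.

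## I. Introduction

Away from equilibrium, spontaneous fluctuations need not determine the response to a force. Their ratio still defines an effective temperature [1],

$$T_{\rm eff}(t)=\frac{\Delta^2(t)}{2\chi(t)} .\tag{1}$$

Here $\Delta^2=\langle X^2\rangle$, $X=x(t)-x(0)$ is one component of the displacement of a tagged particle, $\chi$ is its response to a constant force, and $k_B=1$. This ratio has been measured in many active fluids [2]. Its meaning is least clear under motility-induced phase separation (MIPS) [3], where one particle visits two very different environments.

Petrelli, Cugliandolo, Gonnella and Suma [4] studied this case numerically. They sorted active Brownian particles (ABPs) by the phase occupied during a time window. They found two distinct temperatures, $T_g$ in the dilute phase and $T_l$ in the dense one, each roughly constant across coexistence. They also noted that the sorting deteriorates at long delays.

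Other work has compared kinetic and alternative temperatures [5], tested Eq. (1) against density profiles in a slowly varying potential [6], and examined the Einstein relation for a probe in an active bath [7]. An exact formula for the self-diffusivity in terms of force correlations has been applied to homogeneous ABP fluids [8]. Simulations inside MIPS show very long diffusive transients [9]. General nonequilibrium Einstein relations exist [10], but contain an additional unknown correlation function. To our knowledge, no closed relation between $\chi$ and $\Delta^2$ has been obtained for a phase-separated active system.

In this paper we obtain two. Let $X_\alpha$ be the part of $X$ accumulated in phase $\alpha=g,l$, and let $\chi_\alpha$ be the response of $X$ to a force acting only in that phase. Under the hypotheses of Sec. II B, for every $t$,

$$\boxed{\;\langle XX_\alpha\rangle=2T_\alpha\,\chi_\alpha+O(R)\;}\tag{2}$$

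$$\boxed{\;\chi=\frac{\Delta^2}{2T_*}+\frac{\kappa\,t}{\bar\rho}+O(R)\;}\tag{3}$$

with $R=t/\sqrt\ell+\sqrt t$. Here $\ell$ is the domain size in units of the interface width and $\bar\rho$ is the mean density. The constants $T_\alpha$, $T_*$ and $\kappa$ depend only on the two homogeneous phases. The error is small compared with $t$ as soon as $t\gg1$ and $\ell\gg1$, with no upper limit on $t$.

The elimination that leads to Eq. (3) is modelled on the exact relations of Levin and Straley for static two-phase composites [11,12]. The antisymmetric potential and cell problem used below are standard tools of homogenization theory [13].

Section II sets out the model, the hypotheses and the basic estimate. Section III treats the homogeneous phases and proves Eqs. (2) and (3). Section IV recovers the result of Ref. [4] and follows it through the exchange of particles. Section V gives $T_g/T_l$ a thermodynamic meaning, and Sec. VI discusses the scope of the results.

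## II. Methods

### A. The model

We consider overdamped ABPs in a square periodic box of side $L$,

$$\gamma\dot{\mathbf r}_i=-\nabla_iU+F\mathbf n_i+\sqrt{2\gamma T}\,\boldsymbol\xi_i,\qquad \dot\theta_i=\sqrt{2D_\theta}\,\eta_i .\tag{4}$$

Here $\mathbf n_i=(\cos\theta_i,\sin\theta_i)$, $U$ is a sum of smooth isotropic pair potentials, and the noises are independent unit white noises. From $t=0$, a probe force $\lambda a(\mathbf r)\mathbf e_x$ with $|a|\le1$ acts on the tagged particle.

The *weak-propulsion limit* is $F\to0$ at fixed $F^2/D_\theta$, on lengths of order $1/F$ and times of order $1/F^2$. The fluid is then locally passive, with equilibrium self-mobility $\mu(\rho)$ and pressure $P_0(\rho)$. A labelled subpopulation moves relative to the mean flow in response to its excess force. Its density $f'(\mathbf r,\theta)$ obeys $\partial_tf'=-\nabla\cdot\mathbf j'+D_\theta\partial_\theta^2f'$, with

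$$\mathbf j'=f'\Big\{\frac{\mathbf J}{\rho}+\mu(\rho)\Big[F(\mathbf n-\mathbf p)+\lambda a\,\mathbf e_x-T\nabla\ln\frac{f'}{\rho}\Big]\Big\},\qquad \mathbf J=M\,(F\rho\,\mathbf p-\nabla P_0).\tag{5}$$

Here $\mathbf p$ is the local mean of $\mathbf n$ and $M=1/\gamma$. Labelling all particles, at $\lambda=0$, gives a closed equation for their density $f$. Labelling a vanishing fraction gives the Fokker–Planck equation of a tagged particle, as in passive mixtures [14].

Off lattice, Eq. (5) rests on local equilibrium. For lattice ABPs with exclusion, the closed equation is a theorem [15,16], with $M=\mu(0)(1-\rho)$ and $P_0=-T\ln(1-\rho)$. It exhibits MIPS [16] and has been extended to mixtures [17].

### B. A tagged particle in a two-phase state

Our proofs do not use the special form of Eq. (5). Let the tagged particle have state $Z=(\mathbf r,z)$. The variable $z$ lies on a torus of any finite dimension. It contains $\theta$ and, if desired, hidden variables representing memory.

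With $\mathcal D=(\nabla,\nabla_z)$, the generator is $\mathcal L=S:\mathcal D\mathcal D+B\cdot\mathcal D$, and the probe adds $\lambda a\,c\cdot\mathcal D$. The symmetric matrix $S$ and the vectors $B,c$ may depend on all of $Z$. Equation (5) has $z=\theta$, $S={\rm diag}(T\mu,T\mu,D_\theta)$ and $c=\mu\mathbf e_x$.

The particle starts from the stationary density $f(Z)$, normalized so that its $z$-average is $\rho(\mathbf r)$. The stationary current is $j=(j_r,j_z)=fB-\mathcal D\cdot(fS)$, so that

$$f\mathcal L=\mathcal D\cdot fS\mathcal D+j\cdot\mathcal D,\qquad \mathcal D\cdot j=0.\tag{6}$$

The box is divided into regions $\Omega_g,\Omega_l$ with area fractions $\nu_g,\nu_l$. Let $d(\mathbf r)$ be the distance to their common boundary. Lengths are measured in interface widths and times in units of $1/D_\theta$. A *two-phase state* has the following properties.

- **H1.** All fields are smooth. The density $f$ and the eigenvalues of $S$ lie between two positive constants. The mass current, which is the $z$-average of $j_r$, vanishes.
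- **H2.** In $\Omega_\alpha$, the fields $f,S,c,j,\nabla_zj$ differ by at most $C\omega$, with $\omega=1/(1+d)$, from those of a homogeneous stationary process. This process, the bulk phase $\alpha$, has the symmetries of the square.
- **H3.** For every $\delta>0$, the set $d<\delta$ has area fraction at most $\delta/\ell$.

Nothing more is assumed about the shape of the domains or the structure of the interfaces.

Bulk phase $\alpha$ has density $\rho_\alpha$, long-time diffusivity $D_\alpha$ and mobility $\mu_\alpha>0$. We set

$$T_\alpha=D_\alpha/\mu_\alpha,\qquad m_\alpha=\rho_\alpha\mu_\alpha,\qquad \sigma_\alpha=\rho_\alpha D_\alpha .\tag{7}$$

We assume $\sigma_g\ne\sigma_l$, which Sec. III B establishes at weak propulsion. The constants in $C$ and $O(\cdot)$ depend on the bulk phases and on the bounds in H1 and H2. They do not depend on $t$, $\ell$, $L$ or the shape.

We write $[\![\cdot]\!]$ for the uniform average over $\mathbf r$ and $z$, and $\|h\|^2=[\![|h|^2]\!]$. By H3,

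$$\|\omega\|^2\le\int_0^\infty\frac{2}{(1+\delta)^3}\,\frac{\delta}{\ell}\,d\delta=\frac1\ell .$$

### C. Displacement and linear response

Let $\psi(Z,t)=x+u(Z,t)$ be the mean unwrapped position at time $t$, starting from $Z$. Then $\partial_t\psi=\mathcal L\psi$, and $u$ is periodic and initially zero.

By H1, each spatial component $j_i$ has zero $z$-average. We can therefore write $j_i=\nabla_z\cdot\Psi_i$, with $\Psi_i=\nabla_z(\nabla_z^2)^{-1}j_i$. Summing over $i=x,y$,

$$j_i\partial_i\psi=\nabla_z\cdot(\Psi_i\partial_i\psi)-\partial_i(\Psi_i\cdot\nabla_z\psi)+(\partial_i\Psi_i)\cdot\nabla_z\psi .$$

Equation (6) then gives

$$f\partial_tu=\mathcal D\cdot Q+K\cdot\nabla_zu,\qquad Q=A\,\mathcal D\psi,\tag{8}$$

where

$$Q_i=(fS\mathcal D\psi)_i-\Psi_i\cdot\nabla_z\psi,\qquad Q_z=(fS\mathcal D\psi)_z+\Psi_i\partial_i\psi,\qquad K=j_z+\partial_i\Psi_i .$$

The symmetric part of $A$ is $fS$, and $\nabla_z\cdot K=\mathcal D\cdot j=0$. The operator $\nabla_z(\nabla_z^2)^{-1}$ has an integrable kernel, and $\partial_ij_i=-\nabla_z\cdot j_z$. Hence H2 implies that $A$ and $K$ are bounded and lie within $C\omega$ of their bulk values.

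Multiply Eq. (8) by $u$ and average. The antisymmetric terms cancel, leaving

$$\tfrac12\partial_t[\![fu^2]\!]=-[\![\mathcal Du\cdot fS\mathcal Du]\!]-[\![\mathcal Du\cdot A\mathbf e_x]\!].$$

Young's inequality gives the first bound below, and Cauchy–Schwarz gives the second:

$$\|u(t)\|^2+\int_0^t\|\mathcal Du\|^2ds\le Ct,\qquad \int_0^t\|\mathcal D\psi\|\,ds\le Ct .\tag{9}$$

First-order perturbation of the generator gives the response to the profile $a$,

$$\bar\rho\,\chi_a(t)=\int_0^t[\![a\,fc\cdot\mathcal D\psi]\!]\,ds .\tag{10}$$

For the fluctuations, take $a$ smooth and define the Stratonovich integral $X_a(t)=\int_0^ta(\mathbf r)\circ dx$. Then

$$\bar\rho\,\Big\langle\int_0^tX_a\circ dx\Big\rangle=\int_0^t[\![a\,Q_x]\!]\,ds .\tag{11}$$

To see this, use the Markov property to replace the displacement after an increment $dX_a(s)$ by $u(Z_{s+ds},t-s)$. Multiplied by $\bar\rho$, their mean product per unit time is

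$$[\![f\{aB_x+(S\mathcal Da)_x\}u+2a(fS\mathcal Du)_x]\!]=[\![a\,j_xu+a(fS\mathcal Du)_x]\!].$$

The equal-time term adds $[\![afS_{xx}]\!]$. Finally, $[\![aj_xu]\!]=-[\![a\Psi_x\cdot\nabla_zu]\!]$, which gives Eq. (11).

The time-reversed process, marked by a dagger, has $j$ replaced by $-j$. It satisfies H1–H3 with the same $D_\alpha$. In the identity $XX_a=\int X_a\circ dx+\int X\circ dX_a$, time reversal exchanges the two terms. Therefore

$$\bar\rho\langle XX_a\rangle=\int_0^t[\![a(Q_x+Q_x^\dagger)]\!]ds,\qquad \frac{\bar\rho\Delta^2}{2}=\int_0^t[\![Q_x]\!]ds=\int_0^t[\![Q_x^\dagger]\!]ds .\tag{12}$$

### D. Elimination of the internal variables

The following estimate holds uniformly in time.

*Let $w(z)=(w_r,w_z)$ be a smooth vector field. There is a constant spatial vector $\bar w$, depending only on $w$ and on bulk phase $\alpha$, such that*

$$\Big|\int_0^t[\![h\,(w\cdot\mathcal D\psi-\bar w\cdot\nabla\psi)]\!]\,ds\Big|\le C_w\big(R+t\|\nabla h\|\big)\tag{13}$$

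*for every smooth $h(\mathbf r)$ with $|h|\le1$ supported in $\Omega_\alpha\cup\{d\le1\}$.*

To prove it, let $G(z)$ solve the bulk equation

$$\nabla_z\cdot(A^\alpha_{zz}\nabla_zG)-K^\alpha\cdot\nabla_zG=\nabla_z\cdot w_z .$$

A smooth solution exists because the right side has zero mean and the adjoint operator annihilates only constants.

Multiply Eq. (8) by $hG$ and average:

$$\partial_t[\![fhGu]\!]=-[\![G\nabla h\cdot Q_r]\!]-[\![h\nabla_zG\cdot Q_z]\!]+[\![hGK\cdot\nabla_zu]\!].$$

Drop the first term on the right, and replace $A$ and $K$ by their bulk values. The error is $O(E)$, with $E=(\|\omega\|+\|\nabla h\|)\|\mathcal D\psi\|$. By the equation for $G$, the terms containing $\nabla_zu$ sum to $-[\![hw_z\cdot\nabla_zu]\!]$. Thus

$$[\![hw\cdot\mathcal D\psi]\!]=[\![h\tilde w\cdot\nabla\psi]\!]-\partial_t[\![fhGu]\!]+O(E),\qquad \tilde w=w_r-(A^\alpha_{zr})^{\mathsf T}\nabla_zG .$$

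Let $\bar w$ and $\bar u$ be the $z$-averages of $\tilde w$ and $u$. Then

$$[\![h(\tilde w-\bar w)\cdot\nabla\psi]\!]=-[\![\nabla h\cdot(\tilde w-\bar w)(u-\bar u)]\!],$$

which is $O(E)$ by the Poincaré inequality in $z$. Now integrate in time and use Eq. (9). The total derivative contributes $O(\sqrt t)$, and $E$ contributes $O(t/\sqrt\ell+t\|\nabla h\|)$. This proves Eq. (13).

## III. Global and phase-resolved properties

### A. Homogeneous phases

We identify $\bar w$ by applying Eq. (13) to a box filled with phase $\alpha$. There we may take $\omega=0$ and $h=1$. Moreover $\nabla\psi=\mathbf e_x$, or $\mathbf e_y$ if $\psi$ starts from $y$.

For $w=f^\alpha c^\alpha$, Eq. (10) shows that $\bar w_k/\rho_\alpha$ is the drift along $k$ per unit force along $x$. For $w=(A^\alpha)^{\mathsf T}\mathbf e_i$, Eq. (11) shows that $\bar w_k/\rho_\alpha$ is the growth rate of $\langle\int[x_i(s)-x_i(0)]\circ dx_k(s)\rangle$. This rate is $D_\alpha$ when $i=k$. In both cases the off-diagonal components vanish by reflection symmetry.

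Within the time integrals of Eq. (13), we may therefore substitute

$$fc\cdot\mathcal D\psi\to m_\alpha\partial_x\psi,\qquad Q_r\to\sigma_\alpha\nabla\psi .\tag{14}$$

Replacing $fc$ and $A$ by their bulk values costs only another $O(R)$.

At weak propulsion, Eq. (5) describes a tagged particle in the bulk as a free ABP with speed $F\mu$ and thermal diffusivity $T\mu$. Hence $D=T\mu+F^2\mu^2/2D_\theta$, and

$$T_\alpha=T+\frac{F^2\mu(\rho_\alpha)}{2D_\theta}.\tag{15}$$

This form of $D$ is familiar from effective-speed approximations [18]. Hard disks at packing fraction $\phi$ have $\gamma\mu=1-2\phi+o(\phi)$ [19]. In this limit the initial decrease with $\phi$ is therefore linear, a point the data of Ref. [4] left undecided.

Equation (15) can be checked directly from Eq. (4), without local equilibrium, by taking $F\to0$ at fixed particle number $N$. Let $\mathcal L_0$ be the passive generator and $\langle\cdot\rangle_0$ the Gibbs average. Let $Y$ solve $\mathcal L_0Y=0$ with $Y-x_1$ periodic, and put $M_k=\langle\partial_{x_k}Y\rangle_0/\gamma$.

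Then $M_1=\mu_N$ is the passive self-mobility. Translation and permutation symmetry give $M_k=(\gamma^{-1}-\mu_N)/(N-1)$ for $k\neq1$, and reflection gives $\langle\partial_{y_k}Y\rangle_0=0$. Integration by parts gives $\sum_k\langle|\nabla_kY|^2\rangle_0=\gamma\mu_N$.

Any smooth observable with zero Gibbs mean at fixed angles equals $\mathcal L_0\Phi$ for a smooth $\Phi$. Itô's formula for $\Phi$ shows that its integral over $t\sim F^{-2}$ is $O(\sqrt t+Ft)=O(1/F)$ in root mean square. Applying Itô's formula to $Y$ therefore gives

$$X=\sqrt{2T/\gamma}\sum_k\int_0^t\nabla_kY\cdot\boldsymbol\xi_k\,ds+F\sum_kM_k\int_0^t\cos\theta_k\,ds+O(1).$$

The two sums are uncorrelated, since the first has zero mean given the angles. With $\chi=\langle X\int\xi_{1x}ds\rangle/\sqrt{2\gamma T}$, we obtain

$$\chi=\mu_Nt+O(1/F),\qquad \Delta^2=2T\mu_Nt+\frac{F^2}{D_\theta^2}\big(D_\theta t-1+e^{-D_\theta t}\big)\sum_kM_k^2+O(1/F).$$

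Since $\sum_kM_k^2=\mu_N^2+O(1/N)$, these give Eq. (15) at large $D_\theta t$ and $N$, whenever $\mu_N\to\mu>0$.

### B. Inhomogeneous phases

#### 1. A theorem for each phase

We divide each trajectory between the phases. Let $a_\alpha$ be the indicator of $\Omega_\alpha$ smoothed over a unit distance, so that $a_g+a_l=1$ and $\|\nabla a_\alpha\|^2\le C/\ell$. The quantities $X_\alpha$ and $\chi_\alpha$ of Eq. (2) are $X_a$ and $\chi_a$ for $a=a_\alpha$. Define

$$W_\alpha(t)=\int_0^t[\![a_\alpha\partial_x\psi]\!]\,ds .$$

Because $u$ is periodic, we have the exact sum rules

$$W_g+W_l=W_g^\dagger+W_l^\dagger=t .\tag{16}$$

Equations (10), (12) and (14), with $h=a_\alpha$, give

$$\bar\rho\chi_\alpha=m_\alpha W_\alpha+O(R),\qquad \bar\rho\langle XX_\alpha\rangle=\sigma_\alpha(W_\alpha+W_\alpha^\dagger)+O(R),\tag{17}$$

$$\tfrac12\bar\rho\Delta^2=\sum_\alpha\sigma_\alpha W_\alpha+O(R)=\sum_\alpha\sigma_\alpha W^\dagger_\alpha+O(R).\tag{18}$$

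Subtracting the two forms of Eq. (18) and using Eq. (16) yields $(\sigma_g-\sigma_l)(W_g-W_g^\dagger)=O(R)$. Hence $W_\alpha^\dagger=W_\alpha+O(R)$. Since $\sigma_\alpha=T_\alpha m_\alpha$, Eq. (17) now proves Eq. (2).

The temperature in Eq. (2) is that of the homogeneous phase. Along a tie line, where the bulk phases are fixed and only their proportions vary, it is constant and equals its value on the binodal.

#### 2. The whole system

Two points $(\sigma_\alpha,m_\alpha)$ always lie on a straight line. Write this line as $m_\alpha=\sigma_\alpha/T_*+\kappa$, with

$$\frac1{T_*}=\frac{m_g-m_l}{\sigma_g-\sigma_l},\qquad \kappa=\frac{m_gm_l\,(T_g-T_l)}{\sigma_g-\sigma_l}.\tag{19}$$

Multiply by $W_\alpha$ and sum over $\alpha$. Equations (16)–(18), with $\chi=\chi_g+\chi_l$, give Eq. (3).

Both $\chi$ and $\Delta^2$ depend on the morphology through the single function $W_g(t)$, which Eq. (3) eliminates. For passive coexistence $T_g=T_l=T$, so $\kappa=0$ and $T_*=T$, and the equilibrium theorem is recovered.

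#### 3. Which phase is hotter

Consider a flat interface of Eq. (5), normal to $x$, with $\mathbf J=0$. Then $\partial_xP_0=F\rho p_x$. The first angular moment of the stationary equation is $\partial_x\overline{j_x\cos\theta}=-D_\theta\rho p_x$, where the bar averages over $\theta$.

It follows that $P_0+(F/D_\theta)\overline{j_x\cos\theta}$ is constant. This is the known balance of passive and swim pressures [20]. In the bulk the second term is $F^2m_\alpha/2D_\theta$, so Eq. (15) gives

$$\rho_g(T_g-T)-\rho_l(T_l-T)=P_0(\rho_l)-P_0(\rho_g).\tag{20}$$

For a stable passive fluid the right side is positive. Therefore

$$0<\frac{T_l-T}{T_g-T}<\frac{\rho_g}{\rho_l}<1 .\tag{21}$$

At weak propulsion, mechanical equilibrium thus forces the temperatures to differ. It also gives $m_g>m_l$, hence $\sigma_g>\sigma_l$ and $\kappa>0$.

## IV. Exchange of particles

### A. Before exchange

We now recover the measurement of Ref. [4]. Consider any sorting rule that assigns to class $\alpha$ every trajectory staying in $\Omega_\alpha\cap\{d>1\}$ during $[0,t]$.

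Responses are measured with Malliavin weights [21]. If $\mathcal M$ is the martingale part of $Z$, then $\chi_a=\langle Xq_a\rangle$ with $q_a=\frac12\int a\,c\cdot S^{-1}d\mathcal M$. We write $q$ for $a=1$ and $q_\alpha$ for $a=a_\alpha$.

*At fixed $\nu_\alpha>0$ and for $1\ll t\ll\ell^2$,*

$$\frac{\langle X^2\,|\,{\rm class}\ \alpha\rangle}{2\langle Xq\,|\,{\rm class}\ \alpha\rangle}=T_\alpha+O(\epsilon),\qquad \epsilon=t^{-1/2}+(t/\ell^2)^{1/4}.\tag{22}$$

The proof has three steps. Put $\delta=\sqrt t$. Choose a smooth $\zeta(\mathbf r)\in[0,1]$ equal to $1$ for $d\le\delta$ and to $0$ for $d\ge3\delta$, with $|\nabla\zeta|\le1/\delta$. By H3, $\|\zeta\|^2\le3\delta/\ell$ and $\|\nabla\zeta\|^2\le3/(\delta\ell)$.

*(i) The weights $W_\alpha$.* Write $a_\alpha=a_\alpha\zeta+a_\alpha(1-\zeta)$ and integrate the second piece by parts. This gives $|[\![a_\alpha\partial_xu]\!]|\le\|\zeta\|\|\nabla u\|+\|\nabla\zeta\|\|u\|$. By Eq. (9),

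$$W_\alpha=\nu_\alpha t+O(\epsilon t).\tag{23}$$

*(ii) Few trajectories reach an interface.* We use Lemma 2.4 of Ref. [13]. For a stationary Markov process, if $\langle Vh\rangle^2\le b\,\langle h(-\mathcal L)h\rangle$ for all test functions $h$, then

$$\Big\langle\sup_{s\le t}\Big(\int_0^sV\,ds'\Big)^2\Big\rangle\le24\,b\,t .$$

Since $[\![fh\mathcal L\zeta]\!]=-[\![\mathcal Dh\cdot A\mathcal D\zeta]\!]$, this applies to $V=\mathcal L\zeta$ with $b=C\|\nabla\zeta\|^2$. Adding Doob's inequality for the martingale part gives

$$\Big\langle\sup_{s\le t}|\zeta(\mathbf r_s)-\zeta(\mathbf r_0)|^2\Big\rangle\le \frac{Ct}{\delta\ell}.$$

A trajectory that reaches $d\le1$ either starts at $d<3\delta$ or changes $\zeta$ by one. Such trajectories therefore have probability $P\le C\sqrt t/\ell$.

*(iii) These trajectories contribute little.* We follow Davies' method [22]. The generating function $v(Z,t)=\langle e^{kX_a}\,|\,Z_0=Z\rangle$ obeys $f\partial_tv=f\mathcal Lv$, with $\mathcal D$ replaced by $\mathcal D+ka\mathbf e_x$ in the operator of Eq. (6).

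Multiply by $v$, average, and use $[\![aj_xv^2]\!]=-2[\![av\Psi_x\cdot\nabla_zv]\!]$. Then

$$\partial_t[\![fv^2]\!]\le-C^{-1}\|\mathcal Dv\|^2+C|k|\,\|v\|\|\mathcal Dv\|+Ck^2\|v\|^2\le C'k^2[\![fv^2]\!].$$

Hence $\langle e^{kX_a}\rangle\le e^{Ck^2t}$, and $\langle X_a^4\rangle\le Ct^2$. Also $\langle q_a^4\rangle\le Ct^2$, because $q_a$ is a noise integral with bounded integrand. By Hölder's inequality, the trajectories of step (ii) contribute $O(t\sqrt P)=O(\epsilon t)$ to the second moments.

On every other trajectory, $(X_\alpha,q_\alpha)$ equals $(X,q)$ in class $\alpha$ and vanishes otherwise. The ratio in Eq. (22) therefore equals $[\langle XX_\alpha\rangle+O(\epsilon t)]/[2\chi_\alpha+O(\epsilon t)]$. Equations (2), (17) and (23) complete the proof.

In the same window, Eqs. (17), (18) and (23) give a lever rule for the global temperature,

$$T_{\rm eff}=T_{\rm lever}+O(\epsilon),\qquad T_{\rm lever}=\frac{\nu_gm_gT_g+\nu_lm_lT_l}{\nu_gm_g+\nu_lm_l}.\tag{24}$$

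Each phase is weighted by its particle number times its mobility.

### B. During and after exchange

Fix the bulk phases and a pattern with piecewise smooth boundary, and dilate the pattern with the box, so that $\ell\propto L$. Rescale $\mathbf r$ and $u$ by $L$, and set $t=L^2\tau$.

By Eq. (9), along subsequences $L\to\infty$ the rescaled $u$ converges weakly to a function $u_0$ independent of $z$. The $z$-average of $Q_r$ also has a weak limit. Take in Eq. (13) any smooth function of $\mathbf r/L$ supported inside one phase. The error is $o(L^2)$, so by Eq. (14) the limiting flux is $\sigma(\mathbf e_x+\nabla u_0)$. From here on, $\sigma$, $m$ and $\rho$ denote the piecewise constant bulk values.

Testing Eq. (8) against smooth functions of $\mathbf r/L$ now gives, in the weak sense,

$$\rho\,\partial_\tau u_0=\nabla\cdot\sigma(\mathbf e_x+\nabla u_0),\qquad u_0|_{\tau=0}=0 .\tag{25}$$

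This equation has a unique solution, so the whole sequence converges. The structure of the interfaces has dropped out.

Let $u_\infty$ be a static solution of Eq. (25). Then $\sigma_e=[\![\sigma(1+\partial_xu_\infty)]\!]$ is the effective conductivity of the pattern along $x$ [12]. With $H=-\rho^{-1}\nabla\cdot\sigma\nabla$, the solution is $u_0=(1-e^{-\tau H})u_\infty$.

Let $\lambda_n$ be the nonzero eigenvalues of $H$, and $b_n$ the components of $u_\infty$ in the eigenbasis normalized with weight $\rho$. For periodic $h$ we have $[\![\sigma\partial_xh]\!]=-[\![\sigma\nabla u_\infty\cdot\nabla h]\!]$. Equation (12) therefore becomes

$$\frac{\bar\rho\Delta^2}{2t}\to\Sigma(\tau)=\sigma_e+\sum_nb_n^2\,\frac{1-e^{-\lambda_n\tau}}{\tau}.\tag{26}$$

The case $t/L^2\to\infty$ follows by applying the same argument to the time averages of $\mathcal Du$ and $Q_r$. The left side of the tested equation is then $O(L/\sqrt t)$. The limit solves the static problem, and $\Sigma=\sigma_e$.

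Equation (3) now determines the global temperature throughout the crossover:

$$\frac1{T_{\rm eff}(\tau)}=\frac1{T_*}+\frac{\kappa}{\Sigma(\tau)} .\tag{27}$$

The function $\Sigma$ decreases from $[\![\sigma]\!]$ to $\sigma_e$, strictly unless all interfaces are parallel to $x$. Thus $T_{\rm eff}$ leaves $T_{\rm lever}$ monotonically, downwards when $\kappa>0$.

The Wiener bound $\sigma_e\ge[\![1/\sigma]\!]^{-1}$ [12] confines $T_{\rm eff}$ between $T_{\rm lever}$ and

$$T_\perp=\Big(\frac{\nu_g}{T_g}+\frac{\nu_l}{T_l}\Big)^{-1}.\tag{28}$$

It also keeps $\Sigma$ strictly between $\sigma_g$ and $\sigma_l$. By Eqs. (16)–(18), both sides of Eq. (2) therefore remain of order $t$ at all these delays.

A slab attains both extremes. Its long-time temperature is $T_{\rm lever}$ along the interfaces and $T_\perp$ across them, although each phase is isotropic.

Finally, suppose particles are sorted during a finite window and then $t\to\infty$ in a fixed box. The process $Z$ forgets its initial state exponentially fast, so both classes acquire the global diffusivity and mobility. The two sorted temperatures merge, while Eq. (2) continues to return $T_g$ and $T_l$.

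## V. Effective vs. thermodynamic temperatures

Take a slab normal to $x$, a probe profile $a(x/L)$, and $t\gg L^2\gg1$. The static solution of Eq. (25) has $1+\partial_xu_\infty=\sigma_e/\sigma$. Equations (10) and (14) then give $\bar\rho\chi_a/t\to\sigma_e[\![am/\sigma]\!]$.

Let $\mathcal W_\alpha$ be the work done by the probe force during one crossing of phase $\alpha$. To first order in $\lambda$, the drift velocity is

$$V=\frac{\sigma_e}{\bar\rho L}\Big(\frac{\mathcal W_g}{T_g}+\frac{\mathcal W_l}{T_l}\Big).\tag{29}$$

The tracer stalls when the Clausius sum vanishes. The ratio $T_g/T_l$ can thus be measured mechanically, as a ratio of works in a stalled cycle.

A periodic potential has $\mathcal W_g=-\mathcal W_l$. If these works are nonzero and $T_g\ne T_l$, it drives a steady current. This is the Büttiker–Landauer effect [23], with the two temperatures generated by the system itself.

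## VI. Discussion

We have shown that each coexisting phase has its own fluctuation–dissipation theorem, which survives any number of interface crossings. The constant temperatures measured in Ref. [4] follow from it in the window $1\ll t\ll\ell^2$. Beyond that window the global temperature depends on the delay, the direction and the morphology. Equation (3) remains valid with unchanged coefficients.

These results are proved for every tagged dynamics satisfying H1–H3 with $\sigma_g\neq\sigma_l$. They have three limits.

- The stationary two-phase state is taken as given. We have not proved that Eq. (5) admits one, nor computed its binodals.
- The explicit formulas (15), (20) and (21) hold only at weak propulsion.
- At the strong propulsion simulated in Ref. [4], H1–H3 are a modelling assumption that we have not derived from Eq. (4). They exclude moving interfaces, drifting clusters and memory with long-time tails.

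Existing data are compatible with a static composite picture at strong propulsion. The approximate formula of Ref. [9] for diffusion around a nearly frozen cluster amounts to $\sigma_e\simeq\nu_g^2\sigma_g$. To first order in $\nu_l$, this is Maxwell's result $\sigma_g(1-2\nu_l)$ for insulating disks [12].

Equation (3) allows a sharper test, with no sorting and no fitted parameter. Along one tie line, the points $(\bar\rho\Delta^2/2t,\ \bar\rho\chi/t)$ should fall on the straight segment joining the two homogeneous phases, for all densities, shapes, directions and diffusive delays.
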